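\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\avg}{avg}

\title{Committee Selection for Bias Minimization\\ Without the Exponential Gap}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the voting model of Feldman et al., experts and candidates occupy points of a metric space, and an expert scores a candidate by subtracting their distance from the candidate's quality. A planner wants a small committee whose top-$k$ rankings identify a candidate within $\eps$ of the best among any $m$. For a convex body $\Theta$ in a $d$-dimensional normed space with unit ball $B$, Cai and Xue determined the optimal size up to a factor exponential in $d$.

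We remove this factor. For small $\eps$ and $m/k\ge(5d)^d$, the optimal size is within constant factors of $\frac mk\vol(\Theta)/\vol(\eps B)$, with constants independent of the dimension. This holds in $\ell_p$ for every $1<p\le\infty$, and for all norms with a given power-type modulus of smoothness. For arbitrary norms, small $\eps$, and all $m$ and $k$ covered by Cai and Xue, we prove upper and lower bounds that agree after $m$ is multiplied by $O(d^5)$. In Euclidean space, such bounds hold for all $m\ge k$, and the factor $m/k$ is then replaced by $((m/k)^{1/d}-1)^d$.
\end{abstract}

\section{Introduction}

Evaluators tend to favor work that resembles their own. Suppose that a foundation must appoint a prize jury before the nominations are known. Each juror can recognize merit, but discounts it in proportion to how far the nominee's subject is from hers. Jurors with different backgrounds can offset one another. How many are needed, and how should their backgrounds be spread?

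Feldman, Mansour, Nisan, Oren and Tennenholtz \cite{FMNOT} formalized this question as the \emph{universal committee problem}. Backgrounds are points of a metric space. The planner sees all locations and all votes, but no qualities. Her \emph{regret} is the amount by which the best candidate's quality exceeds that of the candidate she selects. The committee must keep the regret at most $\eps$ for every set of $m$ candidates.

The best bounds we know of are due to Cai and Xue \cite{CX}, who let each expert rank her top $k$ candidates. Let $n^*$ be the optimal size for a convex body $\Theta\subseteq\R^d$, let $B$ be the unit ball of the norm, and put
\[
\mu=\frac mk,\qquad V=\frac{\vol(\Theta)}{\vol(\eps B)}.
\]
Their upper bound uses a cover of $\Theta$ at scale $\eps/2$, and their lower bound uses a packing at scale $24\eps$. For $\mu\ge2(12^d+1)$ and small $\eps$, they obtain
\[
c\cdot288^{-d}\mu V\le n^*\le C\cdot6^d\mu V .
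\]
This settles the dependence on $m$, $k$ and $\eps$ in a fixed dimension. However, each additional feature of the experts multiplies the gap by $1728$.

\subsection{Our Results}

We call $\Theta$ \emph{wide} if it contains a ball of radius $d^{3d}\eps$. Every convex body is wide once $\eps$ is below a threshold that does not depend on $m$ or $k$. We use this hypothesis to make the boundary of $\Theta$ negligible.

Our main result closes the gap up to a constant. If $\Theta$ is wide, $\mu\ge(5d)^d$, and the norm is $\ell_p$ with $1<p\le\infty$, then
\begin{equation}\label{eq:main}
\tfrac1{64}\,\mu V\le n^*\le C_p\,\mu V .
\end{equation}
The same holds for all norms with a given power-type modulus of smoothness. See Theorems~\ref{thm:free} and~\ref{thm:lower}. The threshold on $\mu$ is nearly the right one: for a small constant $c$, we have $n^*=o(\mu V)$ as $d\to\infty$ whenever $5^d\le\mu\le(cd/\log d)^d$.

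Our second result treats every norm and much smaller $\mu$. Definition~\ref{def:psi} introduces a function $\Psi$ that depends only on the norm. For wide $\Theta$, and all $m,k$ to which the lower bound of \cite{CX} applies,
\begin{equation}\label{eq:psi}
\Psi(\mu/16)\,V\le n^*\le\Psi(Cd^5\mu)\,V .
\end{equation}
Thus the number of candidates that a committee of a given size can handle is determined up to a factor $O(d^5)$. See Theorems~\ref{thm:upper} and~\ref{thm:lower}. For the Euclidean norm the answer is explicit, and it holds for all $m\ge k$:
\begin{equation}\label{eq:euclid}
\Big(\big(\tfrac{\mu}{Cd^3}\big)^{1/d}-1\Big)_+^d\,V\le n^*\le\Big(\big(Cd^6\mu\big)^{1/d}-1\Big)^d\,V .
\end{equation}
For example, when $\mu=20^d$, the earlier bounds place $n^*/V$ between about $(20/288)^d$ and $120^d$. Its value is $19^d$, up to a polynomial in $d$.

We also give bounds for bodies that are not wide. For $\mu\ge4(13/\gamma)^d$, the scales $\eps/2$ and $24\eps$ of \cite{CX} can be replaced by $(1-\gamma)\eps$ and $(1+\gamma)\eps$. This is part (a) of Theorems~\ref{thm:upper} and~\ref{thm:lower}.

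We do not know whether \eqref{eq:main} holds with one constant for all norms. For a general norm, including $\ell_1$, our bounds in that range differ by a factor $O(d^2\log d)$.

\section{Related Work}

The model and the minimal regret voting rule come from \cite{FMNOT}. We use three ideas of Cai and Xue \cite{CX}: experts placed densely along a spanning tree compare distant candidates; rankings of length $k$ let that tree be $k$ times sparser; and an adversary can put candidates on top of nearby experts while shielding them from all other experts. In their construction the tree is the whole committee. In our two main constructions it is a negligible part, and the other experts are spread through $\Theta$ at random.

The analysis draws on standard tools: random nets \cite{HW}, sampling to pass from the top $k$ levels of an arrangement to its top few \cite{CS}, and the entropy of Lipschitz functions \cite{KT}. Our dimension-free committee is a form of jittered sampling, a technique from discrepancy theory (see \cite{PS}). To analyze it we use concentration of measure in uniformly convex spaces \cite{GM,ABV}, Pisier's renorming theorem \cite{Pisier}, and the smooth coverings of Ordentlich, Regev and Weiss \cite{ORW}.

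\section{Preliminaries}

\subsection{Model}

Throughout, $d\ge2$, $1\le k\le m$, and $k'=\lceil k/2\rceil$. We write $B(z,s)=z+sB$, and $\avg_D$ for the uniform average over $D$. The letters $c,C$ denote positive constants that may change from line to line. They are absolute unless stated otherwise.

Candidate $j\in[m]$ has location $c_j\in\Theta$ and quality $q_j\in\R$. Her value at $y\in\R^d$ is $f_j(y)=q_j-\norm{y-c_j}$. An expert at $e\in\Theta$ lists, in order, the $k$ candidates with the largest values at $e$, breaking ties arbitrarily. She \emph{ranks $j$ above $j'$} if $j$ is on her list and $j'$ is later or absent. A quality vector is \emph{consistent} with the lists if $f_j(e)\ge f_{j'}(e)$ in every such case.

A deterministic voting rule selects a candidate from the locations and the lists. The regret of selecting $g$ is $\max_jq_j-q_g$. The number $n^*$ is the least size of a committee for which some rule always has regret at most $\eps$. In the proofs of upper bounds we rescale so that $\eps=1$.

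\subsection{The Minimal Regret Voting Rule}

The rule of \cite{FMNOT,CX} selects a candidate whose worst regret over all consistent vectors is smallest. The following lemma puts its failures in a normal form. No constant factor in the regret is lost, which matters because such a factor would be raised to the power $d$.

\begin{lemma}\label{lem:pair}
Suppose that, for some reported lists, every candidate has regret greater than $1$ under some consistent vector. Then for any candidate $b$ there are consistent vectors $q^+,q^-$ and a candidate $h$ such that, with $\Delta=q^+-q^-$,
\[
0\le\Delta\le1,\qquad\Delta_b=0,\qquad q^-\le0,\qquad q_h^+=1,\qquad q_h^-=0.
\]
\end{lemma}

\begin{proof}
The consistent vectors form a polyhedron cut out by inequalities $q_{j'}-q_j\le w$. It is closed under adding constants and under coordinatewise minima and maxima. Let $\ell_j$ be the infimum of $q_j-q_b$ on it, which is attained or equals $-\infty$. Choose $g$ maximizing $\ell_g$; then $\ell_g\ge\ell_b=0$ is finite.

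Take a consistent $q$ with $q_g=0$ and $\max q>1$. For each $j$, take a consistent $q^j$ with $q^j_b=q_b$ and $q^j_j\le q_b+\ell_g\le0$. The vector $q'=\min(q,q^1,\dots,q^m)$ is consistent and satisfies $q'\le0$, $q'\le q$ and $q'_b=q_b$. Choose $q^+$ on the segment from $q'$ to $q$ with maximum $1$, attained at $h$, and let $q^-=\max(q',q^+-1)$.
\end{proof}

We call $(q^+,q^-)$ a \emph{bad pair}. We write $x=c_h$, and $f_j^\pm$ for the values under $q^\pm$. Since $\Delta_j\le\Delta_h$,
\begin{equation}\label{eq:local}
f_j^+(y)\ge f_h^+(y)\ \text{ or }\ f_j^-(y)\ge f_h^-(y)\quad\Longrightarrow\quad|q_j^-|+\norm{y-c_j}\le\norm{y-x}.
\end{equation}

\subsection{Covers and Cells}

A $\theta$-cover of a set is a subset within distance $\theta$ of each of its points, and $N(\Theta,\theta)$ is the least size of a $\theta$-cover of $\Theta$. We use three elementary facts.
\begin{itemize}
\item[(F1)] A $\theta$-separated subset of a ball of radius $R$ has at most $(1+2R/\theta)^d$ points. A maximal $\theta$-separated subset of any set is a $\theta$-cover of it.
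\item[(F2)] A finite $\theta$-cover of a convex set has a spanning tree with edges of length at most $2\theta$ (see \cite{CX}).
\item[(F3)] If $\Theta$ contains a ball of radius $r$ and $u\le r/(2d)$, then the points within $u$ of $\partial\Theta$ have volume at most $(4du/r)\vol\Theta$. Indeed, they lie between the homothets of $\Theta$ with ratios $1\pm u/r$.
\end{itemize}

Suppose a candidate at the origin is better by $1$ than rivals located at the points of $W$. The region where she is strictly preferred to all of them is her \emph{cell}.

\begin{definition}\label{def:psi}
Let $\Omega(W)=\{y\in\R^d:\norm y<1+\norm{y-w}\text{ for all }w\in W\}$. For $M>0$ let
\[
\Psi(M)=\frac{M\vol B}{\inf\{\vol\Omega(W):W\subseteq4dB,\ |W|\le M\}},
\]
with $\Psi(M)=0$ if the infimum is infinite. Let $N_0=N(B,1-\frac1{2d})$.
\end{definition}

The ratio $\Psi(M)/M$ is nondecreasing. Also $N_0\le N(B,1/2)\le5^d$. The lower bound of \cite{CX} assumes $\mu\ge N(B,1/4)+1$, and this implies $\mu\ge N_0$.

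\begin{lemma}\label{lem:psi}
If $0<\theta\le1-\frac1{2d}$, then some $W\subseteq2dB$ of size $N(B,\theta)$ has $\Omega(W)\subseteq(1-\theta)^{-1}B$. Hence $\Psi(M)\ge(1-\theta)^dM$ for $M\ge N(B,\theta)$. In particular,
\[
\Psi(M)\ge(2d)^{-d}M\ \text{ for }M\ge N_0,\qquad\Psi(M)\ge M/4\ \text{ for }M\ge(2d+1)^d .
\]
In the other direction, $\Psi(M)\le((2M)^{1/d}-1)^d$ for all $M\ge1$.
\end{lemma}

The proof is in Appendix~\ref{app:omitted}.

\section{General Upper Bound}

\begin{theorem}\label{thm:upper}
The following hold for every norm.
\begin{itemize}
\item[(a)] $n^*\le(15\mu/\gamma)\,N(\Theta,(1-\gamma)\eps)$ for every $\gamma\in(0,1)$.
\item[(b)] If $\Theta$ is wide, then $n^*\le Cd^2\log d\cdot\mu V$.
\item[(c)] If $\Theta$ is wide, then $n^*\le\Psi\big(Cd^5(\mu+N_0)\big)\,V$.
\end{itemize}
\end{theorem}

Parts (a) and (b) use the committee of \cite{CX} with a different balance between the cover and the spacing along the tree. Part (c) needs a new committee, since it can be exponentially smaller than $\mu V$.

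Here is the idea. Given a bad pair, consider the difference between the best available values under $q^+$ and under $q^-$. It is positive on the cell of $h$. A sparse tree makes it almost zero on certain balls, which we call anchors. It can vary only where the two vectors lead to different votes, and random experts force that region to have small volume. We get a contradiction by expanding the cell and sliding it to an anchor.

\subsection{Proof of Theorem~\ref{thm:upper}}

A \emph{$\sigma$-skeleton} is a set of experts in which any two are joined by a chain with steps of length at most $\sigma$. All our committees contain one. We always apply Lemma~\ref{lem:pair} with $b$ the favorite of a fixed skeleton expert $e_0$. The next lemma adapts the vertex-cut argument of \cite{CX} so that it also controls candidates who are nobody's favorite.

\begin{lemma}\label{lem:skeleton}
Consider a bad pair and an expert $e$ of a $\sigma$-skeleton. If $j$ is among her first $k'$ candidates and she does not rank $b$ above $j$, then $\Delta_j\le6\sigma\mu$. Consequently $\norm{e-x}\ge1-6\sigma\mu$.
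\end{lemma}

\begin{proof}
Suppose $\Delta_j>6\sigma\mu$. The intervals $(2\sigma(i-1),2\sigma i]$ for $1\le i\le\lceil2\mu\rceil$ lie in $(0,\Delta_j)$. One of them contains the $\Delta$-values of at most $\lfloor k/2\rfloor$ candidates. Delete these candidates, so that every list keeps at least $k'$ entries. Call each remaining candidate \emph{low} or \emph{high} according to whether her $\Delta$-value is below or above the interval. Then $b$ is low and $j$ is high. The list of $e$ begins with a set $R$ of low candidates followed by a high candidate $j_1$, where $|R|<k'$ and $b\notin R$.

We claim that the list of any expert $e'$ with $\norm{e-e'}\le\sigma$ also begins with the set $R$ followed by a high candidate. Let $a\in R$ and let $u$ be high. Then $f_a^+(e)\ge f_u^+(e)$, so $f_a^-(e)>f_u^-(e)+2\sigma$, and so $f_a^-(e')>f_u^-(e')$. Thus every high candidate listed by $e'$ comes after all of $R$. Next let $a\notin R$ be low. Then $f_{j_1}^-(e)\ge f_a^-(e)$, and in the same way $f_{j_1}^+(e')>f_a^+(e')$. Thus $e'$ can list $a$ only after $j_1$. Her list has more than $|R|$ entries, so the claim follows.

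Repeating the claim along a chain from $e$ to $e_0$ contradicts the fact that the list of $e_0$ begins with $b$. Finally, the favorite $j$ of $e$ satisfies $\Delta_j\ge q_j^+\ge f_j^+(e)\ge f_h^+(e)=1-\norm{e-x}$.
\end{proof}

\begin{proof}[Proof of parts (a) and (b)]
Take a minimum $(1-\gamma)$-cover and the tree of (F2). Subdivide each edge into $\lceil14\mu/\gamma\rceil$ equal pieces. This gives a $\gamma/(7\mu)$-skeleton of the size claimed in (a). By Lemma~\ref{lem:skeleton} it admits no bad pair.

For (b), take $\gamma=1/d$ and $\rho=1-1/d$, so that $\rho^d\ge1/4$. By the theorem of Rogers and Zong \cite{RZ}, a convex body $\Theta'$ can be covered by $Cd\log d\cdot\vol(\Theta'+\rho B)/\vol(\rho B)$ translates of $\rho B$. Apply it to $\Theta'=\{y:B(y,1)\subseteq\Theta\}$. The translates meeting $\Theta'$ have centers in $\Theta$, and there are at most $Cd\log d\cdot V$ of them. By (F3), a maximal $\frac12$-separated subset of $\Theta\setminus\Theta'$ has at most $4^d\cdot8d^{1-3d}V\le CV$ points. Now apply (a).
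\end{proof}

The following skeleton is used for part (c) and again in Section~\ref{sec:free}.

\begin{construction}\label{con:tiles}
Let $\Theta$ be wide and $d$ large. Put $\xi=1/(100d)$ and $\sigma=\xi/(6\mu)$. An Auerbach basis gives a parallelepiped $Q$ centered at $0$ with $d^4B\subseteq Q\subseteq d^5B$. Let $Q^+=Q+5dB$, so that $\vol Q^+\le2\vol Q$. Tile $\R^d$ by translates of $Q$. A tile $z+Q$ is \emph{inner} if $z+Q^+\subseteq\Theta$, and its \emph{anchor} is $B(z,4d)$.

Let $X$ consist of a maximal $\xi$-separated subset of each inner tile's anchor, and a maximal $\xi$-separated subset of the part of $\Theta$ outside the inner tiles. Then $X$ is a $d^5$-cover of $\Theta$. Subdivide the tree of (F2) to obtain a $\sigma$-skeleton containing $X$.
\end{construction}

The part of $\Theta$ outside the inner tiles is within $3d^5$ of $\partial\Theta$. So (F1) and (F3) give
\[
|X|\le(Cd^2)^d\,d^{-4d}\,V+(2/\xi)^d\cdot16d^{6-3d}\,V\le(C/d^2)^d\,V .
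\]
The skeleton therefore has at most $|X|\lceil2d^5/\sigma\rceil\le(2d)^{-d}\mu V$ experts.

To complete the committee, we choose a set $E_Q\subseteq Q^+$ and add the translate $z+E_Q$ for each inner tile $z+Q$. There are at most $\vol\Theta/\vol Q$ such tiles. By Lemma~\ref{lem:skeleton}, the point $x$ of a bad pair lies in an inner tile. After a translation we may assume that this tile is $Q$.

\begin{proof}[Proof of part (c)]
If $d$ is bounded or $\mu\ge(5d)^d$, then (c) follows from (b) and Lemma~\ref{lem:psi}. So let $d$ be large and $\mu<(5d)^d$. Put
\[
M=N_0+20\mu d\ln d\le d^{2d},\qquad\omega=\frac{M\vol B}{\Psi(M)},\qquad\beta=\frac{\xi}{12M}.
\]
Note that $\vol B\le\omega\le(2d)^d\vol B$.

\emph{The committee.} Fix a $(\beta/2)$-cover of $5d^5B$ and one of $[-5d^5,5d^5]$, as in (F1). A \emph{rounded instance} consists of between $1$ and $M$ triples $(\tilde c_j,\tilde q_j^+,\tilde q_j^-)$ from these covers. It determines the function $\tilde\phi=\max_j\tilde f_j^+-\max_j\tilde f_j^-$ and the set
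\[
Z=\{y\in Q^+:|\tilde\phi(y)-\tilde\Delta_j|>3\beta\text{ for all }j\}.
\]
There are at most $\exp(CMd^2\ln d)$ rounded instances. Let $E_Q$ consist of $\lceil C_1Md^3\ln d\cdot\vol Q^+/\omega\rceil$ independent uniform points of $Q^+$. It misses a given set of volume at least $\omega/(200d)$ with probability at most $\exp(-C_1Md^2\ln d/200)$. For a large constant $C_1$, we can therefore fix $E_Q$ so that it meets every $Z$ of at least that volume. Including the skeleton, the committee has at most
\[
Cd^3\ln d\cdot\Psi(M)V\le\Psi\big(Cd^5(\mu+N_0)\big)V
\]
experts. Suppose that it admits a bad pair with $x\in Q$.

\emph{Reducing the number of candidates.} The set $E_Q$ and the cover of the anchor of $Q$ together contain fewer than $d^{8d}$ experts. A sample of $\lceil16\mu d\ln d\rceil$ independent uniform candidates misses the first $k'$ entries of a given list with probability at most $d^{-8d}$. Hence there is a set $S$ of at most $20\mu d\ln d$ candidates that contains $h$ and $b$ and meets the first $k'$ entries of each of these lists. Define the nonnegative $2$-Lipschitz function
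\[
\phi=\max_{j\in S}f_j^+-\max_{j\in S}f_j^- .
\]
At each of these experts, $\phi=\Delta_j$, where $j$ is her first member of $S$. Lemma~\ref{lem:skeleton} gives $\phi\le\xi$ on the cover of the anchor. Therefore $\phi\le3\xi$ on $4dB$.

\emph{A set on which $\phi$ is large.} Let $\rho=1-1/d$. Form $W$ from the $N_0$ points given by Lemma~\ref{lem:psi} and those points $(c_j-x)/\rho$, $j\in S$, that lie in $4dB$. Then $|W|\le M$ and $\Omega(W)\subseteq2dB$. Adding points outside $4dB$ to $W$ would not change this cell. So $U=\rho\,\Omega(W)$ has volume at least $\omega/4$, and every $y\in x+U$ satisfies
\[
\phi(y)\ge1-\norm{y-x}+\min_{j\in S}\norm{y-c_j}>1/d .
\]

\emph{A set outside which $\phi$ barely varies.} By \eqref{eq:local}, the members of $S$ that attain either maximum somewhere in $Q^+$ have $\norm{c_j}\le5d^5$ and $|q_j^\pm|\le5d^5$. Round them. Then $|\tilde\phi-\phi|\le2\beta$ on $Q^+$ and $|\tilde\Delta_j-\Delta_j|\le\beta$. The resulting set $Z$ misses $E_Q$, so $\vol Z\le\vol U/(50d)$.

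On $Q^+\setminus Z$, the function $\phi$ takes values in $I=\bigcup_{j\in S}[\Delta_j-6\beta,\Delta_j+6\beta]$, which has length at most $\xi$. Let $\psi(y)$ be the length of $[0,\phi(y)]\setminus I$. Then $\psi$ is $2$-Lipschitz and $\phi-\xi\le\psi\le\phi$. It takes finitely many values on $Q^+\setminus Z$, so its gradient vanishes almost everywhere there.

\emph{Moving to the anchor.} Expand $x+U$ to $x+2U$, and then translate it along a segment to $2U\subseteq4dB$. All the intermediate sets lie in $Q^+$. For almost every $s\in[1,2]$,
\[
\Big|\frac{d}{ds}\avg_{x+sU}\psi\Big|\le2\cdot2d\cdot\frac{\vol Z}{s^d\vol U}\le0.08\,s^{-d}.
\]
So the expansion changes the average of $\psi$ by at most $0.08/(d-1)$. The translation changes it by at most $2\norm x\vol Z/\vol(2U)\le d^42^{-d}$. But the average starts at $0.99/d$ or more and ends at $0.03/d$ or less. For large $d$ this is a contradiction.
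\end{proof}

\section{Dimension-Free Upper Bound}\label{sec:free}

For $K>0$ and $0<\alpha\le1$, a norm is \emph{$(K,\alpha)$-smooth} if
\[
\norm{y+w}+\norm{y-w}\le2+K\norm w^{1+\alpha}\qquad\text{whenever }\norm y=1 .
\]
In every dimension, $\ell_p$ is $(2,p-1)$-smooth for $1<p\le2$ and $(p-1,1)$-smooth for $2\le p<\infty$.

\begin{theorem}\label{thm:free}
Let $\Theta$ be wide and $\mu\ge(5d)^d$. If the norm is $(K,\alpha)$-smooth, then $n^*\le C_{K,\alpha}\,\mu V$. If the norm is $\ell_\infty$, then $n^*\le C\mu V$.
\end{theorem}

A union bound like the one above loses a factor of at least $d$, because each candidate has $d$ coordinates. We recover this factor by drawing each expert from her own small ball. On such a ball, the probability that a Lipschitz function deviates from its mean is exponentially small in $d$, and the two factors of $d$ cancel.

Votes are not Lipschitz functions of location, and this is where smoothness enters. An expert who votes the same way under $q^+$ and $q^-$ sees nearly the same slope of the best value under both. That is an inequality between finite differences, which are Lipschitz. We average it over growing balls around $x$. Each increase of the radius by $1/d$ multiplies the number of experts by a constant factor while the number of candidates stays fixed, so the errors form a geometric series.

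\subsection{Proof of Theorem~\ref{thm:free} for Smooth Norms}

In this subsection constants may depend on $K$ and $\alpha$. By Theorem~\ref{thm:upper}(b), we may assume that $d$ is large. Put $\delta=\mu^{-1/d}\le1/(5d)$. The next two lemmas are proved in Appendix~\ref{app:omitted}.

\begin{lemma}\label{lem:conc}
There are a constant $\kappa\ge2$ and a symmetric convex body $B'$ with $cB\subseteq B'\subseteq B$ such that the following holds. If $Y_1,\dots,Y_n$ are independent and uniform in $B'$, and $G_1,\dots,G_n$ are $1$-Lipschitz, then for all $\zeta>0$,
\[
\Pr\Big[\sum_i\big(\E G_i(Y_i)-G_i(Y_i)\big)\ge\zeta n\Big]\le\exp(-cnd\zeta^\kappa).
\]
\end{lemma}

For $0<\eta\le1/2$, let $\mathcal F_\eta(z)$ be the following class of $1$-Lipschitz functions. Take at most $\mu\eta^{-3}$ candidates with $\norm{c_j-z}\le1/\eta$ and $|q_j|\le1/\eta$, and an integer $1\le T\le\eta^{-3}$. The function maps $y$ to $1/T$ times the sum of the $T$ largest values $f_j(y)$, or of all of them if there are fewer than $T$.

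\begin{lemma}\label{lem:entropy}
The class $\mathcal F_\eta(z)$ can be approximated uniformly on $\R^d$, to within $\eta^{2+1/\alpha}\delta$, by a set of at most $\exp(C\mu d\eta^{-4})$ functions.
\end{lemma}

\begin{construction}
Let $A\ge1$ be a large constant. The constants $c,C$ below do not depend on $A$. Put $\nu=A\mu/\vol B$, and choose $\tau$ so that $J=\tau B'$ has volume $d^4/\nu$. Then $\tau\le C\delta$.

By \cite[Theorem 1.2]{ORW}, for large $d$ every convex body of volume $d^4$ has a lattice of covolume $1$ whose translates of the body cover each point between $d^4/2$ and $2d^4$ times. Rescaling gives a family of translates of $J$ with these multiplicities. Let $E_Q$ contain one independent uniform point from each translate contained in $Q^+$, and use it in Construction~\ref{con:tiles}.
\end{construction}

We have $|E_Q|\le2\nu\vol Q^+$, so the committee has at most $(4A+1)\mu V$ experts. Put $L=\kappa(2+1/\alpha)+6$, and for $0\le i\le d+1$ define
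\[
s_i=1+\frac{i-1}d,\qquad\eta_i=(A2^{i-2})^{-1/L},\qquad t_i=\eta_i^{1+1/\alpha}\delta .
\]
Since $s_i^d\ge2^{i-2}$, we have $As_i^d\ge\eta_i^{-L}$. Taking $A$ large makes every $\eta_i$ as small as we wish.

A \emph{probe of level $i$} is a ball $D=B(z,s)$ with $z\in Q$ and $s_i\le s\le2$, together with a vector field $v$ that is either a constant unit vector or $v(y)=(y-z)/s$. Given a probe, we write $\eta=\eta_i$, $t=t_i$, and
\[
\Gamma[F_1,F_2](y)=F_1(y)-F_1(y+tv(y))+F_2(y)-F_2(y-tv(y)).
\]
Its \emph{test functions} are
\[
G=\max\big\{0,\ \min\{\Gamma[F_1,F_2],\ -F_3-2\eta\delta\}\big\},\qquad F_1,F_2,F_3\in\mathcal F_\eta(z).
\]
They are nonnegative and $6$-Lipschitz.

\begin{lemma}\label{lem:uniform}
With positive probability, every probe has a nonempty set $E_D\subseteq E_Q\cap B(z,s+C/d)$ such that all its test functions satisfy $\avg_DG\le C(\avg_{E_D}G+\eta t)$.
\end{lemma}

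\begin{proof}
Round $z$ to a point $z'$ of a fixed $(1/d)$-cover of $Q$, and choose a multiple $s'$ of $1/d$ in $[s+1/d,s+2/d]$. There are $d^{O(d)}$ possible triples $(i,z',s')$. Let $E_D$ consist of the experts whose translates of $J$ meet $B(z',s')\supseteq D$, and let $n=|E_D|$. These translates lie in $B(z,s+C/d)\subseteq Q^+$. The multiplicity bounds give
\[
\tfrac12\mu\eta^{-L}\le\tfrac12\nu\vol D\le n\le C\nu\vol D,
\qquad
\E\avg_{E_D}G\ge\frac{\nu}{2n}\int_DG\ge c\avg_DG
\]
for each fixed $G\ge0$.

Fix $(i,z',s')$, and consider the test functions of all probes rounded to it. We have $\mathcal F_\eta(z)\subseteq\mathcal F_{\eta/2}(z')$. On $B(z',3)$, the field $v$ is determined to within $\eta$ by one of $(C/\eta)^{d+1}$ choices. By Lemma~\ref{lem:entropy}, we can pick $\exp(C\mu d\eta^{-4})$ of these test functions so that every other one is within $C\eta t$ of a picked one on $B(z',3)$.

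Apply Lemma~\ref{lem:conc} to a picked function with $\zeta=\eta t/(6\tau)\ge c\eta^{2+1/\alpha}$. The probability that its average over $E_D$ is more than $\eta t$ below its mean is at most $\exp(-c\mu d\eta^{-6})$. For large $A$, the union bound for the triple is at most $e^{-\mu}$. Since $\mu\ge(5d)^d$, the union bound over all triples is less than $1$.
\end{proof}

Fix $E_Q$ as in Lemma~\ref{lem:uniform}, and suppose there is a bad pair with $x\in Q$. For the analysis only, add $k'$ copies of $h$ and $k'$ copies of $b$, inserting them in each list directly after the originals. There are now at most $3m$ candidates. Let $F^\pm(y)$ be the average of the $k'$ largest values $f_j^\pm(y)$, and let $\phi=F^+-F^-$.

At an expert, both averages are attained by the first $k'$ entries of her extended list. Each of these entries is, or is a copy of, one of her first $k'$ original candidates. Because of the copies of $b$, she does not rank $b$ above that candidate. Lemma~\ref{lem:skeleton} therefore gives $\phi\le\xi$ on the skeleton. The copies of $h$ give $F^+\ge f_h^+$, and $F^-\le0$. Hence
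\begin{equation}\label{eq:ends}
\phi\le3\xi\ \text{ on }4dB,\qquad\phi(y)\ge1-\norm{y-x}\ \text{ for all }y .
\end{equation}

\begin{lemma}\label{lem:slope}
Every probe with $\norm{z-x}+6\le1/\eta$ satisfies $\avg_D\Gamma[F^+,F^-]\le C\eta t$.
\end{lemma}

\begin{proof}
Write $\Gamma=\Gamma[F^+,F^-]$. For $y\in D\cup E_D$ we have $\norm{v(y)}\le2$ and $y\pm tv(y)\in B(z,3)$. Discard the candidates that are strictly worse than $h$ throughout $B(z,3)$ under both vectors. This does not change $F^\pm$ on that ball. By \eqref{eq:local}, the remaining candidates have $\norm{c_j-z}\le1/\eta$ and $|q_j^\pm|\le1/\eta$.

\emph{The value of $\Gamma$ at an expert.} Call a point \emph{crowded} if more than $\eta k'$ candidates are at distance less than $\eta\delta$ from it. Let $P$ consist of $z$ and a maximal $2\eta\delta$-separated set of crowded points of $B(z,3)$. Then $|P|\le1+3m/(\eta k')\le7\mu/\eta$. So $-\dist(\cdot,P)\in\mathcal F_\eta(z)$, and
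\begin{equation}\label{eq:crowded}
\vol(P+3\eta\delta B)\le7\cdot3^d\eta^{d-1}\vol B\le\eta\vol D .
\end{equation}
Let $e\in E_D$ and $w=tv(e)$. Bound $F^+(e+w)$ and $F^-(e-w)$ from below using the first $k'$ entries of her extended list. The qualities cancel, leaving
\[
\Gamma(e)\le\frac1{k'}\sum_j\big(\norm{e-c_j+w}+\norm{e-c_j-w}-2\norm{e-c_j}\big),
\]
where the sum is over those entries. Each term is at most $4t$. By smoothness, a term with $\norm{e-c_j}\ge\eta\delta$ is at most $K(2t)^{1+\alpha}(\eta\delta)^{-\alpha}\le4K\eta t$. Thus $\Gamma(e)\le C\eta t$ unless $e$ is crowded.

\emph{Sampling the candidates.} Let $T=\min\{k',\lceil\eta^{-2}\rceil\}$, and put each candidate in $S$ independently with probability $T/k'$. Let $F_S^\pm$ be $1/T$ times the sum of the $T$ largest values in $S$, or of all of them if there are fewer. Put $\Gamma_S=\Gamma[F_S^+,F_S^-]$.

Fix a sign and a segment parametrized at unit speed. At almost every point of the segment, all values have derivatives, which lie in $[-1,1]$, and tied values have equal derivatives. Break ties by a fixed order, and let $R$ be the top $k'$ candidates at such a point. One of $R\cap S$ and the top $T$ of $S$ contains the other, and their sizes differ by at most $\big||R\cap S|-T\big|$. Hence
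\[
|F_S'-F'|\le\frac{\big||R\cap S|-T\big|}{T}+\Big|\frac1T\sum_{j\in R\cap S}f_j'-\frac1{k'}\sum_{j\in R}f_j'\Big| .
\]
A variance computation bounds the mean of each term by $T^{-1/2}$, and both terms vanish if $T=k'$. Integrating over the two segments in the definition of $\Gamma$ gives $\E|\Gamma_S(y)-\Gamma(y)|\le8\eta t$ for $y\in D\cup E_D$. Also $\E|S|\le6\mu T$.

By Markov's inequality, we can fix $S$ with $|S|\le24\mu T\le\mu\eta^{-3}$ such that $|\Gamma_S-\Gamma|$ has average at most $32\eta t$ on both $D$ and $E_D$. Then $F_S^\pm\in\mathcal F_\eta(z)$.

\emph{Applying Lemma~\ref{lem:uniform}.} Consider the test function
\[
G=\max\big\{0,\ \min\{\Gamma_S,\ \dist(\cdot,P)-2\eta\delta\}\big\}.
\]
It vanishes at the crowded experts of $E_D$, and it is at most $C\eta t+|\Gamma_S-\Gamma|$ at the others. Therefore $\avg_DG\le C\eta t$. On $D$ we have $|\Gamma_S|\le4t\le\eta\delta$, so $\Gamma_S\le G$ outside $P+3\eta\delta B$. By \eqref{eq:crowded},
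\[
\avg_D\Gamma\le\avg_DG+4\eta t+32\eta t\le C\eta t.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:free} for smooth norms]
Suppose that $1$-Lipschitz functions $a^\pm$ satisfy
\[
a^+(s)-a^+(s+t)+a^-(s)-a^-(s-t)\le C\eta t\qquad(s'\le s\le s'').
\]
Integrating and dividing by $t$ shows that $a^+-a^-$ decreases by at most $C\eta(s''-s')+2t$ from $s'$ to $s''$.

First take $a^\pm(s)=\avg_{B(x,s)}F^\pm$. Lemma~\ref{lem:slope} with the radial field gives the hypothesis on $[s_i,s_{i+1}]$ at level $i$. Since $t_i\le\eta_i/d$, the average of $\phi$ decreases by at most
\[
\frac Cd\sum_{i=0}^d\eta_i\le\frac{CA^{-1/L}}d
\]
from $B(x,1-1/d)$ to $B(x,2)$. Choose $A$ so large that this is at most $1/(4d)$.

If $x\ne0$, next take $v=-x/\norm x$ and $a^\pm(s)=\avg_{B(x+sv,2)}F^\pm$. The number $\eta_{d+1}$ is exponentially small in $d$, and $\norm x\le d^5$. So for large $d$, Lemma~\ref{lem:slope} applies at level $d+1$ for all $0\le s\le\norm x$. The average of $\phi$ decreases by at most $Cd^5\eta_{d+1}\le1/(4d)$ from $B(x,2)$ to $B(0,2)$.

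By \eqref{eq:ends}, the average starts at $1/d$ or more and ends at $0.03/d$ or less. This contradiction shows that there is no bad pair.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:free} for $\ell_\infty$}

Here a skeleton suffices, because a cube moving along its diagonal sweeps out volume quickly. Again let $d$ be large. Use Construction~\ref{con:tiles} with $Q=d^4B$, and put $\rho=1-1/d$ and $\mathbf 1=(1,\dots,1)$. Let $P$ be the set of points $2\rho n\in Q+3B$ such that $n\in\mathbb Z^d$ has coordinate sum divisible by $d$. Counting along one coordinate gives $|P|\le Cd^{4d-1}$.

Let $y\in Q$. As $u$ runs from $0$ to $2\rho$, a nearest point $2\rho n$ of $2\rho\mathbb Z^d$ to $y-u\mathbf 1$ moves down one step in each coordinate. At ties we make these moves one at a time. The coordinate sum of $n$ then passes through every residue modulo $d$. So $y$ is within $\rho$ of a segment $[p,p+2\rho\mathbf 1]$ with $p\in P$, and $\norm{y-p}\le3$.

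It follows that $P$ is a $6$-cover of $Q+3B$. Take all these segments, the tree of (F2) on $P$, and an edge of length at most $4$ from $P$ to the cover of the anchor. Subdivide them at spacing at most $\sigma$ to obtain $E_Q$. Then $|E_Q|\le C|P|/\sigma\le C\mu\vol Q/\vol B$. The whole committee is a $\sigma$-skeleton of size at most $C\mu V$, with an expert within $\rho+\sigma<1-\xi$ of every point of $\Theta$. Lemma~\ref{lem:skeleton} rules out a bad pair.\qed

\section{General Lower Bound}

\begin{theorem}\label{thm:lower}
The following hold for every norm.
\begin{itemize}
\item[(a)] If $\gamma\in(0,1)$ and $\mu\ge4(13/\gamma)^d$, then
\[
n^*\ge\frac\mu8\cdot\frac{N(\Theta,(1+\gamma)\eps)-5^d}{1+d\ln(13/\gamma)}.
\]
\item[(b)] If $\Theta$ contains a ball of radius $16d^2\eps$, and in particular if $\Theta$ is wide, then
\[
n^*\ge\tfrac14\Psi(\mu/4)\,V\ge\Psi(\mu/16)\,V .
\]
If also $\mu\ge(5d)^d$, then $n^*\ge\mu V/64$.
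\end{itemize}
\end{theorem}

As in \cite{CX}, we silence nearby experts by placing $k$ candidates on each, and we hide these candidates from the other experts behind a shield. Three changes avoid the exponential losses. One shield serves all the experts of a cell. The two indistinguishable quality vectors peak at different places, so that the whole height of a peak becomes regret. Finally, we average over all positions of the cell instead of using a packing.

\subsection{Proof of Theorem~\ref{thm:lower}}

Let $E$ be a committee that guarantees regret at most $\eps$, and let $\eps'>\eps$. Call $x\in\Theta$ \emph{light} if there is $W\subseteq\Theta$ with $|W|\le\mu/4$ such that the cell
\[
\{y:\norm{y-x}<\eps'+\norm{y-w}\text{ for all }w\in W\}
\]
contains at most $\mu/8$ experts.

\begin{lemma}\label{lem:light}
If $\mu\ge8$, then any two light points are at distance less than $2\eps'$.
\end{lemma}

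\begin{proof}
Suppose that $x_1,x_2$ are light, with sets $W_1,W_2$, and that $\norm{x_1-x_2}\ge2\eps'$. Place $k$ candidates at $x_1$, at $x_2$, at each point of $W_1\cup W_2$, and at each expert in either cell. This uses at most $k(2+3\mu/4)\le m$ candidates. Give any remaining candidates a fixed negative quality so low that they are never listed.

Choose $\lambda\in(\eps/\eps',1)$. In world $i\in\{1,2\}$, a candidate placed at $z$ has quality $\lambda\max\{0,\eps'-\norm{z-x_i}\}$. Experts break ties by a fixed order. Quality is a $\lambda$-Lipschitz function of location, so an expert in either cell strictly prefers the candidates at her own location to all others. Her list is the same in both worlds.

Let $e$ be any other expert. For each $i$ there is $w\in W_i$ with $\norm{e-w}\le\norm{e-x_i}-\eps'$. In either world, a candidate at $z$ with $\norm{z-x_i}<\eps'$ has value at $e$ strictly less than
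\[
\eps'-\norm{z-x_i}-\norm{e-z}\le\eps'-\norm{e-x_i}\le-\norm{e-w}.
\]
So the $k$ candidates at $w$ all beat her. Thus $e$ lists only candidates whose qualities are the same in both worlds, and her list is also unchanged.

The rule therefore selects the same candidate in both worlds. In one of them that candidate has quality at most $0$, and the regret is at least $\lambda\eps'>\eps$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
(a) Put $\theta=\gamma/5$ and $\eps'=(1+\theta)\eps$. For $x\in\Theta$, let $W$ be a maximal $\theta\eps'$-separated subset of $\Theta\cap B(x,(1+\theta)\eps')$. Then $|W|\le(13/\gamma)^d\le\mu/4$. If $y\in\Theta$ lies outside this ball, the segment from $x$ to $y$ leaves the ball within $\theta\eps'$ of a point of $W$. So $y$ is not in the cell. Hence every point that is not light lies in more than $\mu/8$ of the balls $B(e,(1+\theta)\eps')$, $e\in E$.

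Take a maximal $\theta\eps'$-separated set of points that are not light. Giving each ball weight $8/\mu$ covers this set fractionally, and each ball contains at most $(13/\gamma)^d$ of its points. By the Lov\'asz--Stein theorem \cite{Lovasz,Stein}, the set is covered by at most $(1+d\ln(13/\gamma))\cdot8|E|/\mu$ of the balls. By Lemma~\ref{lem:light} and (F1), the light points have an $\eps'$-cover of size at most $5^d$. Together these give a cover of $\Theta$ of radius $(1+2\theta)\eps'\le(1+\gamma)\eps$, which proves (a).

(b) If $|W|\le1$, then $\Omega(W)$ has infinite volume. So $\Psi(\mu/4)=0$ when $\mu<8$, and we may assume $\mu\ge8$. Fix $W\subseteq4dB$ with $|W|\le\mu/4$. If $B(x,4d\eps')\subseteq\Theta$ and $x$ is not light, then $x+\eps'\Omega(W)$ contains more than $\mu/8$ experts. Put $r=16d^2\eps$. Integrating over these $x$ and using Lemma~\ref{lem:light}, we get
\[
|E|\cdot\vol(\eps'\Omega(W))\ge\frac\mu8\Big(\big(1-4d\eps'/r\big)^d-\big(2\eps'/r\big)^d\Big)\vol\Theta .
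\]
As $\eps'\to\eps$, the expression in parentheses tends to a limit of at least $1/2$. Taking the infimum over $W$ gives $|E|\ge\frac14\Psi(\mu/4)V$. If $\mu\ge(5d)^d$, then $\mu/4\ge(2d+1)^d$, and Lemma~\ref{lem:psi} gives $\Psi(\mu/4)\ge\mu/16$.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{ABV} J. Arias-de-Reyna, K. Ball and R. Villa. Concentration of the distance in finite dimensional normed spaces. \emph{Mathematika} 45, 1998.
\bibitem{CX} Y. Cai and E. Xue. Nearly optimal committee selection for bias minimization. \emph{EC} 2023. arXiv:2306.11820.
\bibitem{CS} K. Clarkson and P. Shor. Applications of random sampling in computational geometry, II. \emph{Discrete Comput. Geom.} 4, 1989.
\bibitem{Day} M. M. Day. Some more uniformly convex spaces. \emph{Bull. Amer. Math. Soc.} 47, 1941.
\bibitem{FMNOT} M. Feldman, Y. Mansour, N. Nisan, S. Oren and M. Tennenholtz. Designing committees for mitigating biases. \emph{AAAI} 2020.
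\bibitem{GM} M. Gromov and V. Milman. Generalization of the spherical isoperimetric inequality to uniformly convex Banach spaces. \emph{Compositio Math.} 62, 1987.
\bibitem{HW} D. Haussler and E. Welzl. $\eps$-nets and simplex range queries. \emph{Discrete Comput. Geom.} 2, 1987.
\bibitem{KT} A. Kolmogorov and V. Tikhomirov. $\eps$-entropy and $\eps$-capacity of sets in function spaces. \emph{Uspekhi Mat. Nauk} 14, 1959.
\bibitem{Lovasz} L. Lov\'asz. On the ratio of optimal integral and fractional covers. \emph{Discrete Math.} 13, 1975.
\bibitem{ORW} O. Ordentlich, O. Regev and B. Weiss. Bounds on the density of smooth lattice coverings. arXiv:2311.04644.
\bibitem{PS} F. Pausinger and S. Steinerberger. On the discrepancy of jittered sampling. \emph{J. Complexity} 33, 2016.
\bibitem{Pisier} G. Pisier. Martingales with values in uniformly convex spaces. \emph{Israel J. Math.} 20, 1975.
\bibitem{Rogers} C. A. Rogers. Covering a sphere with spheres. \emph{Mathematika} 10, 1963.
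\bibitem{RZ} C. A. Rogers and C. Zong. Covering convex bodies by translates of convex bodies. \emph{Mathematika} 44, 1997.
\bibitem{Stein} S. K. Stein. Two combinatorial covering theorems. \emph{J. Combin. Theory Ser. A} 16, 1974.
\end{thebibliography}

\appendix

\section{Bounds in Euclidean Space}

\begin{theorem}
For the Euclidean norm and wide $\Theta$, the bounds \eqref{eq:euclid} hold for all $m\ge k\ge1$.
\end{theorem}

\begin{proof}
Consider the $2d$ points on the coordinate axes at distance $1/\sqrt d$ from the origin. For $y\in B$, the squared distance to the nearest one is at most $\norm y^2-2\norm y/d+1/d\le1-1/d$. Hence $N_0\le2d$. The upper bound now follows from Theorem~\ref{thm:upper}(c) and the last part of Lemma~\ref{lem:psi}.

Rogers \cite{Rogers} showed that $N(B,1/a)\le C_0d^{5/2}a^d$ for all $a>1$, with an absolute constant $C_0\ge1$. (For bounded $d$ this is (F1).) Put $a=(\mu/(4C_0d^{5/2}))^{1/d}$. If $a\ge1+1/d$, then Lemma~\ref{lem:psi} and Theorem~\ref{thm:lower}(b) give
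\[
n^*\ge\frac{\mu}{16}(1-1/a)^d\,V\ge(a-1)^d\,V .
\]
Otherwise $\mu<4eC_0d^{5/2}$, and the lower bound in \eqref{eq:euclid} is zero for $C\ge4eC_0$.
\end{proof}

The upper estimate on $\Psi$ holds for every norm. For wide $\Theta$, large $d$ and $\mu\ge5^d$, it gives
\[
n^*\le Cd^5\exp\big(-d/(2\mu^{1/d})\big)\,\mu V .
\]
This proves the claim made after \eqref{eq:main} about the threshold on $\mu$.

\section{Omitted Proofs}\label{app:omitted}

\begin{proof}[Proof of Lemma~\ref{lem:psi}]
Put $\rho=1/(1-\theta)\le2d$, and let $W$ be a minimum $(\rho-1)$-cover of $\rho B$. It has $N(B,\theta)$ points. If $\norm y\ge\rho$, then some $w\in W$ is within $\rho-1$ of $\rho y/\norm y$. So $\norm{y-w}\le\norm y-1$, and $y\notin\Omega(W)$. The two special cases are $\theta=1-1/(2d)$ and $\theta=1/d$; the second uses (F1).

For the upper bound, put $a=(2M)^{1/d}$ and $u=1/(a-1)$, so that $au=1+u$. The cell $\Omega(W)$ contains $auB\setminus(W+uB)$. When $|W|\le M$, this set has volume at least $(a^d-M)u^d\vol B=Mu^d\vol B$. Hence $\Psi(M)\le u^{-d}$.
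\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:conc}]
Pisier \cite{Pisier} proved that every uniformly smooth Banach space has an equivalent norm whose modulus of convexity is at least $c\zeta^\kappa$ for some $\kappa\ge2$. The $\ell_2$-sum of all finite-dimensional $(K,\alpha)$-smooth spaces is uniformly smooth, by \cite{Day} and duality. Apply Pisier's theorem to this sum and restrict to our space. We obtain a symmetric convex body $B'$ with $cB\subseteq B'\subseteq B$ and
\[
\tfrac12(y+y')\in\big(1-c\norm{y-y'}^\kappa\big)B'\qquad(y,y'\in B'),
\]
where $c$ and $\kappa$ depend only on $K$ and $\alpha$. For $\ell_p$ one can take $B'=B$.

We now follow \cite{ABV}. If two closed subsets of $B'$ are at distance at least $\zeta$, their midpoints lie in $(1-c\zeta^\kappa)B'$. By the Brunn--Minkowski inequality, the product of their probabilities is at most $e^{-2cd\zeta^\kappa}$. So a $1$-Lipschitz function deviates from its median by $\zeta$ or more with probability at most $4e^{-2cd\zeta^\kappa}$. In particular, its mean is within $Cd^{-1/\kappa}$ of its median.

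The centered variables $X_i=d^{1/\kappa}(\E G_i(Y_i)-G_i(Y_i))$ thus satisfy $\Pr[|X_i|>u]\le Ce^{-cu^\kappa}$. It follows that $\ln\E e^{\lambda X_i}\le C\lambda^2$ for $0\le\lambda\le1$. By Young's inequality, $\ln\E e^{\lambda X_i}\le C\lambda^{\kappa/(\kappa-1)}$ for $\lambda\ge1$. Since $\kappa/(\kappa-1)\le2$, the second bound holds for all $\lambda\ge0$. Chernoff's bound gives $\Pr[\sum_iX_i\ge un]\le e^{-cnu^\kappa}$. Take $u=d^{1/\kappa}\zeta$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:entropy}]
Rounding each quality separately would cost a factor $\log(1/\delta)$. We avoid it by first recording coarse information, in the manner of \cite{KT}. Put $\beta=\eta^{2+1/\alpha}\delta/2$ and $\gamma=3\delta/\eta$. Given a function in the class, let $f_{(i)}(y)$ be the $i$th largest value at $y$, for those $i\le T$ for which it exists. Each $f_{(i)}$ is $1$-Lipschitz, and $|f_{(i)}|\le3/\eta$ on $B(z,1/\eta)$.

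Fix a $\gamma$-cover of $B(z,1/\eta)$ with at most $(1+2/(3\delta))^d\le\mu$ points, and a spanning tree as in (F2). Record $\lfloor f_{(i)}/\gamma\rfloor$ on the cover. This integer has at most $2/\delta+2\le2^\mu$ possible values at the root, and it changes by at most $2$ along each edge. So there are at most $10^\mu$ records for each $i$. Including the choice of $T$, there are at most $\exp(C\mu\eta^{-3})$ records in all.

If $T$ other candidates have values exceeding $q_j$ at $c_j$, then by the triangle inequality they beat $j$ everywhere, and $j$ can be dropped. Every remaining candidate satisfies $q_j=f_{(i)}(c_j)$ for some $i\le T$. Round $c_j$ to a fixed $\beta$-cover of $B(z,1/\eta)$, and round $q_j$ to a multiple of $\beta$. This changes the function by at most $2\beta$ everywhere.

Given the record, the index $i$ and the rounded location, $q_j$ is confined to an interval of length $5\gamma$. So the record confines the rounded pairs to a set of size at most
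\[
H=\Big\lfloor T\Big(\frac3{\eta\beta}\Big)^d\,\frac{7\gamma}{\beta}\Big\rfloor\le\mu\,\eta^{-Cd}.
\]
With $n=\lfloor\mu\eta^{-3}\rfloor\ge\mu$, the number of multisets of at most $n$ such pairs is at most
\[
\binom{H+n}{n}\le\big(e(1+H/n)\big)^n\le\exp\big(C\mu\eta^{-3}d\ln(1/\eta)\big).
\]
Multiplying by the number of records proves the lemma.
\end{proof}

\end{document}
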